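\documentclass[aps,prd,amsmath,amssymb,twocolumn,nofootinbib]{revtex4-1}

\newcommand{\tr}{{\rm tr}\,}
\newcommand{\Lie}{\pounds}

\begin{document}

\title{Ordinary matter does not settle down to a static black hole with a repulsive core}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Many quantum-gravity inspired theories have static black holes in which a repulsive core replaces the singularity. From homogeneous collapse in two non-local models, Zhang, Zhu, Modesto, and Bambi conjectured that such solutions are only a transient stage of gravitational collapse. We prove this for any conserved matter that obeys the dominant energy condition and a positive lower bound on its mean pressure. Our first theorem uses no gravitational field equation and no symmetry of the collapse. If the metric of the core converges to the static one, the energy of the matter left there grows exponentially. For subexponential inflow, the rate is exactly the surface gravity of the inner horizon. If that surface gravity vanishes, the energy of massive matter is still unbounded. Our second theorem treats the backreaction exactly, in quasi-topological gravity with limiting curvature $\ell^{-2}$. In every isolated spherical star of large mass $M$ that collapses to the core, the central lapse decays exponentially, and the center has only a finite proper time left before the Cauchy horizon. In the Hayward model this time is at most of order $\ell\ln(M/\ell)$. The pressure condition cannot be dropped, because marginally bound dust does converge to the static solution.
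\end{abstract}

\maketitle

\section{Introduction}

In general relativity, a spherical ball of dust collapses to a Schwarzschild black hole~\cite{os}, and Penrose's theorem shows that the resulting incompleteness is not due to the symmetry~\cite{penrose}. Quantum gravity is expected to cure the singularity. This expectation has produced many static black hole metrics with a regular center, usually a de~Sitter core bounded by an inner horizon~\cite{regular}. Their physical relevance depends on whether a collapsing star can relax to them.

Zhang, Zhu, Modesto, and Bambi~\cite{zzmb} examined this question in weakly non-local gravity, with two form factors and truncated field equations. They found that a point mass gives a static regular black hole, whereas a homogeneous cloud bounces. They listed three explanations: the static solutions never form, they form from other initial data, or they form after inhomogeneities and boundary fluxes have readjusted the cloud. Invoking a ghost in the core, they conjectured that the static solutions are never asymptotic states.

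Much more is known today. Quasi-topological gravities have regular black holes as their spherical vacuum solutions~\cite{bch,four}. Collapsing shells and homogeneous dust balls leave this geometry outside them, while the matter generically bounces~\cite{qtcollapse,four}. Marginally bound dust can instead contract for ever~\cite{dust,ltb}. Di~Filippo has extended Penrose's theorem on null incompleteness to spherical collapse in these theories~\cite{df}. Whether the interior can relax to the vacuum core is noted as an unanswered question in~\cite{tal}. A separate line of work concerns the blueshift and mass inflation at inner horizons~\cite{pi,mi}, including slowly evolving ones~\cite{slow} and those of quasi-topological black holes~\cite{qtmi}. These studies insert radial null shells or fluxes near the inner horizon of a spherical metric. The exponential growth that they find is absent if the inner horizon is degenerate, and such black holes have been proposed as possible stable end points~\cite{innerext} (see~\cite{mcmaken} for semiclassical objections).

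In this paper we prove the conjecture of~\cite{zzmb} for a class of matter that contains fluids with pressure, kinetic gases, gauge fields, and their interacting mixtures. Theorem~1 holds in every metric theory, assumes no symmetry of the collapse, and covers degenerate inner horizons. No perturbation has to be added, since the matter of the star is itself driven to the inner horizon. Theorem~2 concerns spherical collapse in quasi-topological gravity and assumes no closeness to a given interior. It bounds the proper lifetime of the center explicitly. This is not a consequence of null incompleteness, because for marginally bound dust the lifetime is infinite.

Both proofs use a vector field that acts as a dilation in the core, as in virial and Morawetz identities~\cite{virial}. At the inner horizon it acts as the redshift vector field of Dafermos and Rodnianski~\cite{dr} with the opposite sign. What makes the argument work is that a single such field has a good sign on the whole core for all the matter models above. In quasi-topological gravity, moreover, the terms quadratic in the matter cancel from its balance law.

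Section~\ref{s-2} defines the cores and the matter that we consider. Section~\ref{s-3} treats a generic metric theory, Section~\ref{s-4} treats quasi-topological gravity, and Section~\ref{s-5} contains our conclusions. Three calculations are given in the appendices. We set $G_{\rm N}$ and the speed of light to one and use the signature $(-,+,+,+)$.

\section{Static cores and ordinary matter \label{s-2}}

In ingoing coordinates, a static spherical metric reads
\begin{equation}
\bar g=-A(r)\,dv^2+2B(r)\,dv\,dr+r^2d\Omega^2 .
\end{equation}
We take $A$ and $B>0$ of class $C^1$, with $A(0)=B(0)=1$ and $A'(0)=B'(0)=0$. We say that $\bar g$ has a \emph{repulsive core} if there are radii $0<r_-<r_1\le 2r_-$ such that $A>0$ on $[0,r_-)$, $A<0$ on $(r_-,r_1]$, and
\begin{equation}\label{H}
rA'\le\min(0,2A)\qquad\text{on }[0,r_1].
\end{equation}
The surface gravity of the inner horizon is
\begin{equation}
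\kappa=-\frac{A'(r_-)}{2B(r_-)}\ge0 .
\end{equation}
If $A$ decreases from the center to a first zero of finite odd order, then (\ref{H}) holds for $r_1$ close enough to $r_-$. Nothing is assumed for $r>r_1$.

The non-extremal Bardeen and Hayward metrics are examples. The solutions of~\cite{zzmb} have $B=1$ and $A=1-M\varphi(r)$, where $\varphi$ is independent of $M$ and increases near the center. If $r_{\rm c}$ is the first positive zero of $\varphi'$, they have a repulsive core with $\kappa>0$ for all $M>1/\varphi(r_{\rm c})$, whatever the number of horizons.

For a future-directed unit timelike vector $u$, let
\begin{equation}
\rho_u=T(u,u),\qquad \sigma_u=\tr T+T(u,u).
\end{equation}
These are the energy density and the sum of the three principal pressures seen by $u$. We call the matter \emph{ordinary} if $\nabla^\mu T_{\mu\nu}=0$, the dominant energy condition holds, and for every $\rho_*>0$ there is a constant $w=w(\rho_*)\in(0,1]$ such that
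\begin{equation}\label{P}
\sigma_u\ge w\,(\rho_u-\rho_*)
\end{equation}
at all points and for all $u$. The ratio of pressure to density may thus approach zero only at low density. Conservation holds for minimally coupled matter in any covariant theory, whether the gravitational action is local or not. Condition~(\ref{P}) holds in the following cases.
\begin{enumerate}
\item Radiation, Maxwell fields, and Yang-Mills fields are traceless, so $\sigma_u=\rho_u$.
\item A perfect fluid with rest-frame density $\rho_0$ has $\rho_u\ge\rho_0$ and $\sigma_u=3p+\rho_u-\rho_0$. It is enough that $p/\rho_0$ has a positive lower bound on each range $\rho_0\ge\rho_*$, as for a cold Fermi gas.
\item Consider a gas of particles of mass $m_0$ with bounded phase-space density, as ensured by Liouville's theorem or by the Pauli principle. The momenta below a small enough $q_*$ carry an energy density at most $\rho_*$ in any frame. The other momenta give (\ref{P}) with $w=q_*^2/(m_0^2+q_*^2)$.
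\item For a finite mixture we add the inequalities of the components. Only the total has to be conserved.
\end{enumerate}
We say that the matter \emph{carries rest mass} if there is a conserved future-directed causal current $J$ with $\rho_u\ge-g(J,u)$ for all $u$. The rest-mass current of a fluid or of a gas has this property.

\section{Collapse in a generic metric theory \label{s-3}}

Let $t=v-\theta(r)$, with $\theta\in C^2$ and $\theta'(0)=1$, be a time function of $\bar g$ with spacelike slices. Let $\vec x$ be Cartesian coordinates on the ball $\mathcal B=\{r\le r_1\}$. The components of $\bar g$ in the coordinates $(t,\vec x)$ are $C^1$. The interior of the collapsing body is described by an arbitrary $C^1$ metric $g$ on $[0,\infty)\times\mathcal B$, with spacelike slices and future unit normal $n$, and by $C^1$ matter fields. We write $\rho=\rho_n$ and define
\begin{align}
\delta(t)&=\sup_{\mathcal B}\big(|g-\bar g|+|\partial g-\partial\bar g|\big),\\
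E(t)&=\int_{\mathcal B}\rho\,dV,\qquad
\mathcal M(t)=-\int_{\mathcal B}g(J,n)\,dV,\\
\mathcal F(t)&=\int_0^t\oint_{r=r_1}\rho\,d\Omega\,dt' .
\end{align}
Here $\partial$ includes the time derivative and $dV$ is the proper volume. The function $\mathcal F$ controls the energy that has entered the core.

We say that the collapse \emph{settles down} to $\bar g$ if $\delta\to0$ and $E$ stays bounded. The matter is not required to converge, and it may concentrate to a point mass, which is the source of the static solutions in~\cite{zzmb}. Once $\delta$ is small, the boundary $r=r_1$ is spacelike and nothing can leave through it. Then $\mathcal M$ is non-decreasing, and $E\ge\mathcal M$.

{\it Theorem 1 ---} Let $\bar g$ have a repulsive core and let the matter be ordinary.
\begin{enumerate}
\item[(a)] Suppose $\kappa>0$. For each $E_0>0$ there are $\delta_0,\gamma,c>0$, depending only on $E_0$, $\bar g$, $\theta$, and the function $w$, with the following property. If $E(t_0)\ge E_0$ and $\delta\le\delta_0$ on $[t_0,t]$, then
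\begin{equation}
E(t)\ge c\,E(t_0)\,e^{\gamma(t-t_0)} .
\end{equation}
\item[(b)] Suppose $\kappa>0$, $\delta\to0$, $E\not\to0$, and $\ln(1+\mathcal F)=o(t)$. Then
\begin{equation}
\lim_{t\to\infty}t^{-1}\ln E(t)=\kappa .
\end{equation}
\item[(c)] Suppose $\kappa=0$ and $\delta\to0$, and let the matter carry rest mass with $\mathcal M\not\to0$. Then $E$ is unbounded.
\end{enumerate}
In particular, no collapse of ordinary matter that leaves some rest mass in the core settles down to $\bar g$.

{\it The balance law ---} For a $t$-independent vector field $Z$, let $d\nu=\sqrt{-g}\,d^3x$ and
\begin{equation}
Q_Z=-\!\int_{\mathcal B}\!T(Z,\nabla t)\,d\nu,\quad
\Pi_Z=-\tfrac12T^{\mu\nu}\Lie_Zg_{\mu\nu}.
\end{equation}
Conservation of $T$ gives
\begin{equation}\label{balance}
\dot Q_Z=\int_{\mathcal B}\Pi_Z\,d\nu
+\oint_{r=r_1}\!T(Z,\nabla r)\sqrt{-g}\,r_1^2\,d\Omega .
\end{equation}
Suppose that $Z$ is future timelike for $\bar g$ on all of $\mathcal B$ and that $\delta$ is small. The dominant energy condition then gives $cE\le Q_Z\le CE$, where $c$ and $C$ denote positive constants that may change from line to line. It also makes the boundary term non-negative, because $\nabla r$ is future timelike at $r_1$.

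The same condition bounds every component of $T$ by $C\rho$. Replacing $g$ by $\bar g$ in $\Pi_Z$, in $\tr T$, or in the normalization of a fixed vector therefore costs at most $C\delta\rho$.

{\it The vector field ---} The radial null vectors
\begin{equation}
L_+=2\partial_v+\frac AB\,\partial_r,\qquad L_-=-\frac1B\,\partial_r
\end{equation}
satisfy $\bar g(L_+,L_-)=-2$, and the Killing vector is $K=\partial_v=\frac12(L_++AL_-)$. We write $T_{++}$, $T_{+-}$, $T_{--}$ for the components of $T$ along $L_\pm$. Each is at least $-C\delta\rho$. For $0<\eta<1$ we define
\begin{align}
k&=\frac1{\max(|A|,\eta)},&
h&=\frac{r_-}{2|A(r_1)|}+\int_r^{r_1}\!k\,dr',\\
X&=hK+rL_-,&
u&=\frac12\Big(\sqrt k\,L_++\frac{L_-}{\sqrt k}\Big).\label{X}
\end{align}
The unit vector $u$ equals $K/\sqrt A$ near the center, so it is continuous. In Cartesian form,
\begin{equation}
X=\Big(h+\frac{r\theta'}B\Big)\partial_t-\frac{x^i}{B}\,\partial_i .
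\end{equation}
This is $C^1$, because the radial derivative of the first coefficient at $r=0$ is $1-k(0)=0$.

We have $\bar g(X,X)=-h(hA+2r)$, which is negative for $r\le r_-$. For $r>r_-$ the function $|A|$ is non-decreasing, so $h|A|\le r_-/2+r_1-r<2r$. Thus $X$ is future timelike on $\mathcal B$.

Using $h'=-k$, we find
\begin{equation}
\begin{split}
\Lie_X\bar g={}&\frac{rA'}B\,dv^2+2(kA-1)\,dv\,dr\\
&-2kB\,dr^2-\frac{2r^2}B\,d\Omega^2 .
\end{split}
\end{equation}
With indices lowered by $\bar g$, we have $dv=-L_-$ and $2B\,dr=L_+-AL_-$. Substitution gives
\begin{align}
-\frac B2\,\Lie_X\bar g&=\bar g+u\otimes u+\frac W4\,L_-\otimes L_-,\\
W&=-2rA'-\frac{(1-kA)^2}k .
\end{align}
Contracting with $T$, we obtain the basic identity
\begin{equation}\label{key}
B\,\Pi_X=\sigma_u+\frac W4\,T_{--}+O(\delta\rho).
\end{equation}
For $A\ge\eta$ we have $W=-2rA'$, and for $A\le-\eta$ we have $W=4A-2rA'$. Both are non-negative by (\ref{H}). In the remaining layer,
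\begin{equation}\label{layer}
W\ge-2rA'-4\eta\ge-4\eta\qquad(|A|<\eta).
\end{equation}

{\it Proof of (a) ---} The layer shrinks to $r_-$ as $\eta\to0$. Since $A'(r_-)<0$, we can fix $\eta$ so that $W\ge0$ everywhere. Then $\rho_u\ge c\rho$, and Eqs.~(\ref{P}), (\ref{balance}), and (\ref{key}) give, for $Q=Q_X$,
\begin{equation}
\dot Q\ge w\,(c_1Q-C_1\rho_*)-C_2\,\delta\,Q ,
\end{equation}
with $c_1$, $C_1$, $C_2$ independent of $\rho_*$. The assumption $E(t_0)\ge E_0$ gives $Q(t_0)\ge Q_0$, where $Q_0=cE_0$. Choose $\rho_*=c_1Q_0/(2C_1)$, $\gamma=wc_1/4$, and $\delta_0\le\gamma/C_2$. Then
\begin{equation}\label{growth}
\dot Q\ge\gamma Q
\end{equation}
whenever $Q\ge Q_0$, and hence on the whole interval. This proves (a).

Parts (b) and (c) are proved in Appendices~\ref{a-rate} and \ref{a-deg}. The proof of (b) also shows that the growing energy takes the form of outgoing matter piled up on $r=r_-$.

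\section{Collapse in quasi-topological gravity \label{s-4}}

Theorem~1 does not say how the metric responds to the growing energy. We now determine this in spherical symmetry. Write the metric as $g_{ab}dx^adx^b+r^2d\Omega^2$, let $f=\nabla_ar\nabla^ar$, and define the mass function $m\ge0$ by
\begin{equation}
f=F(r,m)\equiv1-r^2H(s),\qquad s=\frac{2m}{r^3}.
\end{equation}
The function $H$ specifies the theory. It is the inverse of the characteristic function of~\cite{bch,four}; see also~\cite{tal}. After reversing the trace, the field equations (31) and (33) of~\cite{four} read
\begin{equation}\label{field}
\nabla_a\nabla_br=\tfrac12F_r\,g_{ab}-4\pi rH'\big(T_{ab}-g_{ab}T^c{}_c\big),
\end{equation}
where $F_r=r(3sH'-2H)$ is the derivative at fixed $m$. The angular equation follows from conservation. Contracting (\ref{field}) with $\nabla^br$ gives
\begin{equation}\label{mass}
\nabla_am=4\pi r^2\big(T_{ab}-g_{ab}T^c{}_c\big)\nabla^br .
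\end{equation}
The vacuum solutions have $A=F(r,M)$ and $B=1$.

We assume that $H$ is smooth and concave on $[0,\infty)$, with $H(0)=0$, $H'>0$, and $H(\infty)=\ell^{-2}$. Examples are the Hayward model, $H=s/(1+\ell^2s)$, and the model $H=s/\sqrt{1+\ell^4s^2}$ of~\cite{four}. Concavity gives $sH'\le H$, and also $sH'\le2[H(s)-H(s/2)]\to0$ as $s\to\infty$. We can therefore fix $s_0$ such that
\begin{equation}\label{s0}
\ell^2H(s_0)\ge\tfrac9{10},\qquad sH'\le\tfrac14H\quad\text{for }s\ge s_0 .
\end{equation}
We set $r_0=H(s_0)^{-1/2}$, so that $\ell^2<r_0^2\le10\ell^2/9$. In the Hayward model one can take $s_0=9/\ell^2$.

In these theories the bound on $E$ in Section~\ref{s-3} is automatic. Suppose that a spherical solution with areal radius $r$ has $\delta\to0$ with respect to a vacuum black hole with a repulsive core. Equation~(\ref{field}) gives $T_{ab}\to0$ uniformly on $[r_-/2,r_1]$. By (\ref{mass}), the energy in $r\le r_-/2$ is comparable to $m(t,r_-/2)$, which tends to $M$. So $E$ is bounded and does not tend to zero. Theorem~1 thus excludes \emph{convergence of the metric alone} for ordinary matter, whenever $\kappa>0$ or there is rest mass in the core. For large masses we can say much more.

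{\it Isolated stars ---} We use the ingoing gauge
\begin{equation}
g=-N^2f\,dv^2+2N\,dv\,dr+r^2d\Omega^2 ,\qquad N>0,
\end{equation}
and consider a classical solution with a regular center on $0\le v<v_1\le\infty$. The star is \emph{isolated} if $T=0$ on and outside an outgoing null cone $r=R(v)$. There $m=M$, and we normalize $v$ by $N=1$, so that $\dot R=\frac12F(R,M)$. We start the clock when $R(0)=r_0$. For a heavy black hole with two horizons, every trapped outgoing cone shrinks to $r_-<r_0$, so any isolated star that passes its outer horizon and continues to evolve reaches this stage.

The Cauchy horizon of the exterior is at $v=\infty$. The proper time at the center is $d\tau=N_0\,dv$, where $N_0=N(v,0)$. The static solution has $N_0=1$.

{\it Theorem 2 ---} Let an isolated star be made of conserved matter that obeys the dominant energy condition and (\ref{P}) for one pair $(w,\rho_*)$. Suppose that
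\begin{equation}\label{heavy}
M\ge\ell^3\Big(20\rho_*+\frac{8s_0}w\Big),
\end{equation}
and set $\mu=(M/\ell)\,H'(32M/\ell^3)\le1/32$. Then
\begin{align}
N_0(v)&\le\frac1\mu\,e^{-w\mu v/(8\ell)},\label{lapse}\\
\int_0^{v_1}N_0\,dv&\le\frac{25\,\ell}w\,\ln\frac1\mu .\label{life}
\end{align}
Within this proper time, the center either meets the end of the classical solution or reaches $v=\infty$.

In the Hayward model $1/\mu\approx1024M/\ell$. For one solar mass and $\ell$ equal to the Planck length, the bound is about $2400/w$ Planck times, whatever the interior profile.

{\it Proof ---} We set $\ell=1$ and work on $0\le r\le r_0$, with $dV=4\pi r^2dr$. The volume of this ball is less than $5$. We now use the frame
\begin{equation}
K=N^{-1}\partial_v,\quad L_+=2K+f\partial_r,\quad L_-=-\partial_r .
\end{equation}
In it, $K=\frac12(L_++fL_-)$, $\nabla r=\frac12(L_+-fL_-)$, and $T^c{}_c=-T_{+-}$. The components $T_{++}$, $T_{+-}$, $T_{--}$ are non-negative. Equations~(\ref{field}) and (\ref{mass}) give
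\begin{align}
\partial_rm&=2\pi r^2(T_{+-}+fT_{--}),\label{mr}\\
\partial_rN&=4\pi rH'N\,T_{--},\label{Nr}\\
\partial_r(Nf)&=N\big(F_r-4\pi rH'\,T_{+-}\big).\label{Nf}
\end{align}
In particular, $N$ is non-decreasing in $r$ and $N_0\le N\le1$.

{\it Step 1: an exact identity.} The Kodama vector $K$ is the two-dimensional dual of $\nabla r$, and by (\ref{field}) the Hessian of $r$ is a combination of $g_{ab}$ and $T_{ab}$. Hence $\Pi_K=0$, as in general relativity~\cite{kodama}. Differentiating the metric with respect to $r$ gives
\begin{equation}
\Pi_{L_-}=-\frac{\partial_rN}{2N}T_{+-}-\frac{\partial_r(Nf)}{2N}T_{--}+\frac{2p_\theta}r ,
\end{equation}
where $2p_\theta=\tr T+T_{+-}$. When (\ref{Nr}) and (\ref{Nf}) are inserted, the products $T_{+-}T_{--}$ cancel, leaving $\Pi_{L_-}=-\frac12F_rT_{--}+2p_\theta/r$.

Take $X=(r_0-r)K+rL_-$ and $u=\frac12(L_++L_-)$. Using
\begin{equation}\label{leibniz}
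\Pi_{\chi Z}=\chi\,\Pi_Z-\chi'\,T(Z,\nabla r),\qquad\chi=\chi(r),
\end{equation}
we obtain, with no error term,
\begin{align}
\Pi_X&=\sigma_u+\tfrac14W\,T_{--},\\
W&=-2rF_r-(1-f)^2\nonumber\\
&=r^2\big[H(4-r^2H)-6sH'\big].
\end{align}
By (\ref{mr}) and an integration by parts, the charge on an ingoing cone is
\begin{equation}\label{Q}
Q\equiv\int T(X,L_-)\,dV=\int m\,dr+\int rT_{--}\,dV\ge0 .
\end{equation}
There is no flux at $r=0$ or at $r=r_0$, so $\dot Q=\int N\Pi_X\,dV$, where the dot now means $d/dv$.

{\it Step 2: growth of $Q$.} Where $s\ge s_0$, Eq.~(\ref{s0}) gives $W\ge0$. Where $s<s_0$, we use $W\ge-6r^2sH'$ and (\ref{Nr}) to get
\begin{equation}
\tfrac14NWT_{--}\,dV\ge-\tfrac32r^3s\,\partial_rN\,dr\ge-2s_0\,\partial_rN\,dr .
\end{equation}
With $\mathcal E=\int N\rho_u\,dV$, it follows that
\begin{equation}\label{Qdot}
\dot Q\ge w\mathcal E-5w\rho_*-2s_0 .
\end{equation}
Note that $4\rho_u=T_{++}+2T_{+-}+T_{--}$. Since $r^2sH'\le1-f$, Eqs.~(\ref{mr}) and (\ref{Nr}) give
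\begin{equation}
\partial_r(Nm)\le2\pi r^2N(T_{+-}+T_{--})\le8\pi r^2N\rho_u ,
\end{equation}
and so $M\le2\mathcal E$. Since $f\le1$, we also have $T(X,L_-)\le4r_0\rho_u$, and so $N_0Q\le5\mathcal E$. The first bound and (\ref{heavy}) turn (\ref{Qdot}) into $\dot Q\ge w\mathcal E/2$. For $q=\mu Q/M$ we conclude that
\begin{equation}\label{q}
\dot q\ge\frac{w\mu}4,\qquad\dot q\ge\frac w{10}\,N_0\,q .
\end{equation}

{\it Step 3: cones on which $m<2M$ everywhere.} The first term on the right of (\ref{Q}) is at most $3M$. For $r\le1/2$ we have $f\ge3/4$, so by (\ref{mr}) this region contributes at most $3M$ to the second term. For $r\ge1/2$ we have $s\le32M$, hence $H'\ge\mu/M$, and (\ref{Nr}) gives
\begin{equation}
rT_{--}\,dV=\frac{r^2}{H'}\,d\ln N\le\frac{2M}\mu\,d\ln N .
\end{equation}
Thus $q\le6\mu-2\ln N_0$, which implies
\begin{equation}\label{case1}
N_0\le2e^{-q/2}.
\end{equation}

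{\it Step 4: cones on which $m$ reaches $2M$.} This is the case in which the mass has inflated. At any point with $f\le0$ we have $r^2H\ge1$, hence $r>1$ and $s\ge s_0$. By (\ref{s0}) and (\ref{Nf}),
\begin{equation}\label{trapped}
F_r\le-1,\quad\partial_r(Nf)\le-N\quad\text{wherever }f\le0 .
\end{equation}
Let $\phi=-F(R,M)$. By (\ref{heavy}) and the choice of $r_0$, we have $0<\phi(0)\le1/9$. Since $\dot\phi=\frac12F_r\phi$, it follows that $0<\phi\le e^{-v/2}/9$.

Let $r_*<R$ be the largest radius on the cone at which $m=2M$. We must have $f(r_*)\le0$. Otherwise $m$ would be non-decreasing near $r_*$ by (\ref{mr}), and it would take the value $2M$ again before falling to $M$. By (\ref{trapped}), $f$ then stays non-positive on $[r_*,R]$. Integrating (\ref{trapped}) over this interval gives
\begin{equation}
N(r_*)\big(|f(r_*)|+R-r_*\big)\le\phi .
\end{equation}
On the other hand, $R^2H(2M/R^3)>1$ and $1<r_*<R\le r_0$. By concavity of $H$,
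\begin{equation}
\begin{split}
|f(r_*)|&\ge r_*^2H(4M/R^3)-R^2H(2M/R^3)\\
&\ge\frac{2M}{R^3}H'(4M/R^3)-(R^2-r_*^2)\\
&\ge\mu-3(R-r_*).
\end{split}
\end{equation}
Hence $|f(r_*)|+R-r_*\ge\mu/3$, and
\begin{equation}\label{case2}
N_0\le\frac{e^{-v/2}}{3\mu}.
\end{equation}

{\it Step 5: conclusion.} At each $v$, either (\ref{case1}) or (\ref{case2}) holds, and $q\ge w\mu v/4$. This proves (\ref{lapse}).

To prove (\ref{life}), put $\lambda=\ln(1/\mu)>3$ and divide the evolution according to the value of the increasing function $q$. By the first inequality in (\ref{q}), the range $q\le\mu$ takes a proper time at most $4/w$. By the second, the range $\mu\le q\le2\lambda$ takes at most $10[\lambda+\ln(2\lambda)]/w\le16\lambda/w$. The range $q\ge2\lambda$ takes at most
\begin{equation}
\frac8{w\mu}\int_{2\lambda}^\infty\!e^{-q/2}dq
+\int_0^\infty\!\min\Big(1,\frac{e^{-v/2}}{3\mu}\Big)dv ,
\end{equation}
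which is at most $16/w+2\lambda$. The sum of the three contributions is less than $25\lambda/w$. This completes the proof.

{\it The role of the pressure ---} Dust satisfies all our assumptions except (\ref{P}), and both theorems fail for it. Marginally bound dust solutions that contract for ever are known~\cite{dust,ltb}. In Appendix~\ref{a-dust} we check that, for every admissible $H$ and every smooth non-increasing density of compact support, they have $\delta\to0$ and $E\to M$, and that their center exists for an infinite proper time.

\section{Summary and conclusions \label{s-5}}

A star made of ordinary matter cannot settle down to a static black hole with a repulsive core. The pressure prevents the matter from staying at the center, the core pushes it outward, and the trapped region prevents it from leaving. Its energy is then unbounded for as long as the metric keeps approaching the static one. We can now assess the three explanations proposed in~\cite{zzmb}.
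\begin{enumerate}
\item For ordinary matter, the static solutions are not end states of the collapse. The proof needs no ghost and no information about the gravitational action.
\item The outcome can depend on the initial data if the pressure is switched off. In quasi-topological gravity, bound homogeneous dust bounces~\cite{qtcollapse,four}, while marginally bound dust converges to the static solution.
\item Inhomogeneities, asymmetries, and boundary fluxes cannot relax ordinary matter to the static solution, since Theorem~1 allows all of them. A degenerate inner horizon does not help either.
\end{enumerate}

These results concern the core, and are compatible with a static exterior. They do not cover matter that violates (\ref{P}), such as scalar fields or phases with negative pressure. Nor do they cover attractive cores, rotating end states, or extremal black holes without a trapped region. In a generic theory, Theorem~1 leaves open that the metric converges while the energy of the matter diverges; in spherical quasi-topological gravity we have excluded this too. Theorem~2 is an a priori bound on classical solutions. It does not assert that they exist up to the Cauchy horizon, or say what lies beyond it.

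\appendix

\section{The growth rate \label{a-rate}}

We prove Theorem~1(b). Since $E\not\to0$ and $\delta\to0$, Eq.~(\ref{growth}) holds for all $t$ after some $t_0$. Let $I(t)=\int_{t_0}^tQ\,dt'$, with $Q=Q_X$. Then $I$ grows at least exponentially, $I\le Q/\gamma$, and $\int_{t_0}^tI\,dt'\le I/\gamma$. Also $\mathcal F=o(I)$. Define
\begin{equation}
\langle Y\rangle=\frac1{I(t)}\int_{t_0}^t\!\int_{\mathcal B}Y\,d\nu\,dt' .
\end{equation}
We have $\langle\rho\rangle\le C$ and $\langle\delta\rho\rangle\to0$, so the errors $O(\delta\rho)$ drop out of all the limits below.

We first show that the trapped region does not contribute. For small $\epsilon>0$, let $\chi=e^{\beta(r-r_--\epsilon)}-1$ for $r\ge r_-+\epsilon$, and $\chi=0$ otherwise. At late times $T(X,\nabla r)\ge c_\epsilon\rho$ on the support of $\chi$. Since $|\Pi_X|\le C\rho$, Eq.~(\ref{leibniz}) gives $\Pi_{\chi X}\le-\rho$ there if $\beta$ is large. As $Q_{\chi X}\ge0$, the balance law bounds the spacetime integral of $\rho$ over $r>r_-+\epsilon$ by $C_\epsilon(1+\mathcal F)=o(I)$. Letting $\epsilon\to0$, we get
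\begin{equation}\label{outer}
\big\langle|A|\,\rho\,\mathbf 1_{r>r_-}\big\rangle\to0 .
\end{equation}

Next we use the Killing vector of $\bar g$. Since $|\Pi_K|\le C\delta\rho$, the balance law gives $Q_K=o(I)$. A further integration gives $\langle T(K,\nabla t)\rangle\to0$. For the metric $\bar g$ we have $-\nabla t=\alpha_+L_++\alpha_-L_-$, where $\alpha_+=\theta'/(2B)$ and $\alpha_-=1-A\alpha_+$. Both are positive on $[0,r_1]$, because the slices are spacelike. Therefore
\begin{equation}
\langle\alpha_+T_{++}+T_{+-}+\alpha_-AT_{--}\rangle\to0 .
\end{equation}
By (\ref{outer}) we may replace $A$ by $|A|$ here, and we obtain
\begin{equation}\label{conc}
\big\langle|T_{++}|+|T_{+-}|+|AT_{--}|\big\rangle\to0 .
\end{equation}
The dominant energy condition for the observer $\frac12(\epsilon^{-1/2}L_++\epsilon^{1/2}L_-)$ gives
\begin{equation}
|\tr T|\le\epsilon^{-1}T_{++}+2T_{+-}+\epsilon T_{--}+C_\epsilon\delta\rho .
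\end{equation}
Since $\epsilon$ is arbitrary, $\langle|\tr T|\rangle\to0$.

Only $T_{--}$ survives in the averages of $\Pi_X$ and $T(X,\nabla t)$. By (\ref{conc}), a continuous coefficient of $T_{--}$ may be replaced by its value at $r_-$. In $\Pi_X$ this value is $(W+1/k)/(4B)=\kappa r_-$, and in $-T(X,\nabla t)$ it is $r_-$. Since $\langle-T(X,\nabla t)\rangle=1$, we find $\langle\Pi_X\rangle\to\kappa$. The integrated balance law now reads
\begin{equation}
\dot I=Q=Q(t_0)+I\langle\Pi_X\rangle+O(\mathcal F)=[\kappa+o(1)]\,I .
\end{equation}
Thus $t^{-1}\ln I\to\kappa$, and the same holds for $Q$ and $E$.

\section{Degenerate inner horizons \label{a-deg}}

We prove Theorem~1(c) by contradiction. Suppose that $E\le\Lambda$ and $\mathcal M\ge\mathcal M_0>0$ at all late times. We write $k_\eta$, $u_\eta$, $X_\eta$ for the quantities of Section~\ref{s-3}. Constants without a subscript are independent of $\eta$ and of the parameter $\zeta$ below.

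Let $\eta\le\zeta<1$. Then $k_\eta\ge k_\zeta$ and $0\le1/k_\zeta-1/k_\eta\le\zeta$. Since $4\rho_u=kT_{++}+2T_{+-}+T_{--}/k$ up to $O(\delta\rho)$, we have
\begin{equation}
\rho_{u_\eta}\ge\rho_{u_\zeta}-C\zeta\rho-C_\eta\delta\rho .
\end{equation}
At late times, the Lorentz factor between $u_\zeta$ and $n$ is at most $C/\sqrt\zeta$. As $J$ is causal, the rest-mass inequality for $u_\zeta$ gives $\rho_{u_\zeta}\ge-c\sqrt\zeta\,g(J,n)$. Therefore
\begin{equation}
\liminf_{t\to\infty}\int_{\mathcal B}\rho_{u_\eta}\,d\nu
\ge c\sqrt\zeta\,\mathcal M_0-C\zeta\Lambda\equiv e_0 .
\end{equation}
We fix $\zeta$ so small that $e_0>0$. This lower bound holds for every $\eta\le\zeta$.

Equations~(\ref{P}), (\ref{balance}), (\ref{key}), and (\ref{layer}) now give
\begin{equation}
\liminf_{t\to\infty}\dot Q_{X_\eta}\ge w(\rho_*)\,(c\,e_0-C\rho_*)-C\eta\Lambda .
\end{equation}
Choosing first $\rho_*$ and then $\eta$ small enough makes the right-hand side positive. Then $Q_{X_\eta}\to\infty$, which contradicts $Q_{X_\eta}\le C_\eta\Lambda$.

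\section{Marginally bound dust \label{a-dust}}

Consider the metric
\begin{equation}\label{pg}
g=-dt^2+\big(d\vec x+\sqrt{H(s)}\,\vec x\,dt\big)^2 ,\qquad s=\frac{2m}{r^3},
\end{equation}
and put $U=r\sqrt{H(s)}$, so that $f=1-U^2$. The normal $n=\partial_t-U\partial_r$ is geodesic. Suppose that $n(m)=0$ and define $\rho$ by $\partial_rm=4\pi r^2\rho$. In the orthonormal frame $(n,\partial_r)$, the Hessian of $r$ is diagonal, with entries
\begin{equation}
-n(U)=-\tfrac12F_r,\quad-U\partial_rU=\tfrac12F_r-4\pi rH'\rho .
\end{equation}
So (\ref{field}) holds with the conserved tensor $T=\rho\,n\otimes n$.

Take a smooth, radial, non-increasing initial density of compact support and total mass $M>0$. The initial value $s_{\rm i}(y)$ of $s$ at radius $y$ is then smooth, positive, and non-increasing. Along each shell,
\begin{equation}
\dot s=3s\sqrt{H(s)},\qquad r=y\,(s_{\rm i}/s)^{1/3}.
\end{equation}
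Since $H$ is bounded, $s$ exists for all $t\ge0$, and it increases to infinity. For this autonomous equation, $\partial s/\partial s_{\rm i}=s\sqrt{H(s)}/[s_{\rm i}\sqrt{H(s_{\rm i})}]$. Hence
\begin{equation}
\frac{\partial_yr}r=\frac1y-\frac{s_{\rm i}'}{3s_{\rm i}}
\bigg(\sqrt{\frac{H(s)}{H(s_{\rm i})}}-1\bigg)\ge\frac1y .
\end{equation}
The shells never cross, the solution is smooth for all $t\ge0$, and $s$ remains non-increasing in $r$.

The radius $R_{\rm b}$ of the star tends to zero. Outside it, (\ref{pg}) is the static solution with $\theta'=1/(1+U)$. Inside it, both $s$ and the static value $2M/r^3$ are at least $2M/R_{\rm b}^3$, which tends to infinity. Moreover, $r\partial_rs=8\pi\rho-3s$ lies in $[-3s,0]$, and $\partial_ts=\dot s+U\partial_rs$ lies in $[0,3s/\ell]$. Since $H\to\ell^{-2}$ and $sH'\to0$, the shift vectors of both $g$ and $\bar g$ approach $\vec x/\ell$ uniformly inside the star, together with their first derivatives. Thus $\delta\to0$. The slices are flat, so $E=M$ at late times, and the proper time of the center is $t$ itself.

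\begin{thebibliography}{99}

\bibitem{os} J.~R.~Oppenheimer and H.~Snyder, Phys.\ Rev.\ {\bf 56}, 455 (1939).

\bibitem{penrose} R.~Penrose, Phys.\ Rev.\ Lett.\ {\bf 14}, 57 (1965).

\bibitem{regular} J.~M.~Bardeen, in {\it Proceedings of GR5} (Tbilisi, 1968); I.~Dymnikova, Gen.\ Rel.\ Grav.\ {\bf 24}, 235 (1992); S.~A.~Hayward, Phys.\ Rev.\ Lett.\ {\bf 96}, 031103 (2006); L.~Modesto, J.~W.~Moffat, and P.~Nicolini, Phys.\ Lett.\ B {\bf 695}, 397 (2011).

\bibitem{zzmb} Y.~Zhang, Y.~Zhu, L.~Modesto, and C.~Bambi, ``Can static regular black holes form from gravitational collapse?,'' arXiv:1404.4770.

\bibitem{bch} P.~Bueno, P.~A.~Cano, and R.~A.~Hennigar, ``Regular black holes from pure gravity,'' arXiv:2403.04827.

\bibitem{four} P.~Bueno, P.~A.~Cano, R.~A.~Hennigar, and \'A.~J.~Murcia, ``Regular black hole formation in four-dimensional non-polynomial gravities,'' arXiv:2509.19016.

\bibitem{qtcollapse} P.~Bueno, P.~A.~Cano, R.~A.~Hennigar, and \'A.~J.~Murcia, arXiv:2412.02740; P.~Bueno, P.~A.~Cano, R.~A.~Hennigar, \'A.~J.~Murcia, and A.~Vicente-Cano, arXiv:2505.09680.

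\bibitem{dust} D.~Malafarina and B.~Toshmatov, arXiv:2204.04025; M.~Bobula, arXiv:2404.12243; Z.-C.~Li, H.~Khodabakhshi, and H.~Lu, arXiv:2602.04956.

\bibitem{ltb} K.~Giesel, H.~Liu, P.~Singh, and S.~A.~Weigl, arXiv:2405.03554; F.~Fazzini, K.~Giesel, and E.~Rullit, arXiv:2604.13716.

\bibitem{df} F.~Di~Filippo, ``A singularity theorem for quasi-topological gravities,'' arXiv:2611.02190.

\bibitem{tal} F.~Thaalba, J.~Arrechea, and S.~Liberati, ``A parity selection rule for regular black holes,'' arXiv:2608.02481, Secs.~III\,C and V.

\bibitem{pi} E.~Poisson and W.~Israel, Phys.\ Rev.\ D {\bf 41}, 1796 (1990); A.~Ori, Phys.\ Rev.\ Lett.\ {\bf 67}, 789 (1991).

\bibitem{mi} R.~Carballo-Rubio, F.~Di~Filippo, S.~Liberati, C.~Pacilio, and M.~Visser, arXiv:2101.05006.

\bibitem{slow} R.~Carballo-Rubio, F.~Di~Filippo, S.~Liberati, and M.~Visser, ``Mass inflation without Cauchy horizons,'' arXiv:2402.14913.

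\bibitem{qtmi} V.~P.~Frolov and A.~Zelnikov, arXiv:2601.01861; F.~Di~Filippo, D.~Kubiznak, and A.~Srinivasan, arXiv:2604.27980; J.~Borissova, arXiv:2611.04618.

\bibitem{innerext} R.~Carballo-Rubio, F.~Di~Filippo, S.~Liberati, C.~Pacilio, and M.~Visser, ``Regular black holes without mass inflation instability,'' arXiv:2205.13556.

\bibitem{mcmaken} T.~McMaken, arXiv:2303.03562.

\bibitem{virial} C.~S.~Morawetz, Commun.\ Pure Appl.\ Math.\ {\bf 14}, 561 (1961); for general matter in spherical general relativity, S.~Calogero, J.~Calvo, \'O.~S\'anchez, and J.~Soler, arXiv:0912.3240.

\bibitem{dr} M.~Dafermos and I.~Rodnianski, Commun.\ Pure Appl.\ Math.\ {\bf 62}, 859 (2009).

\bibitem{kodama} H.~Kodama, Prog.\ Theor.\ Phys.\ {\bf 63}, 1217 (1980).

\end{thebibliography}

\end{document}
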